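\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\title{No King in a Hurry:\\ Lower Bounds beyond $n^{4/3}$ for Few Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A \emph{king} of a tournament reaches every other vertex in at most two steps, and a \emph{$\delta$-king} reaches at least a $\delta$ fraction of them. Shen, Sheng and Wu [SICOMP'03] proved that finding a king deterministically takes between $\Omega(n^{4/3})$ and $O(n^{3/2})$ arc queries. Ismaili Alaoui, Lachish and Mande [arXiv'26] recently found a $(1-\eps)$-king with $O_\eps(n^{4/3})$ queries made in two rounds, and proposed a way to reach an exact king with one more round.

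We show that exact kings are polynomially harder: every deterministic three-round algorithm needs $\Omega(n^{11/8})$ queries. More rounds help only slowly if, as in that proposal, all rounds after the first concentrate on $n^{1-\Omega(1)}$ vertices. With $r$ such rounds, for constant $r$, one needs $n^{4/3+\Omega(1/r)}$ queries, and reaching $\widetilde O(n^{4/3})$ queries takes $\Omega(\log n/\log\log n)$ rounds. The adversary uses a tournament with a family of approximate symmetries, whose defects it can hide from any fixed set of queries.

We also show that the two-round complexity of finding a $(1-\eps)$-king is $n^{4/3}\eps^{-\Theta(1)}$ for $n^{-1/4}\le\eps\le1/500$. Our algorithm runs in time $n^{4/3}\eps^{-O(1)}$, which answers a question of the same authors. The complexity of finding a king with unrestricted adaptivity remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

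In a \emph{tournament}, every two vertices $u,v$ are joined by exactly one of the arcs $u\to v$ and $v\to u$. We say that $u$ \emph{beats} $v$ if $u\to v$, and that $u$ \emph{controls} $v\ne u$ if a directed path of length one or two leads from $u$ to $v$. A \emph{king} controls all other vertices. Landau~\cite{Lan53} showed that one always exists.

Suppose that the tournament has $n$ vertices and that each query reveals one arc. Shen, Sheng and Wu~\cite{SSW03} showed that a deterministic algorithm can find a king with $O(n^{3/2})$ queries, and that it needs $\Omega(n^{4/3})$. Later work has concentrated on \emph{$\delta$-kings}, which control at least $\delta(n-1)$ vertices. Biswas, Jayapaul, Raman and Satti~\cite{BJRS22} reached $\delta=\frac12$ with $O(n^{4/3})$ queries. Lachish, Reidl and Trehan~\cite{LRT22} reached $\delta=\frac12+\frac2{17}$ with $\widetilde O(n^{4/3})$ queries, where the tilde hides polylogarithmic factors. Finally, Ismaili Alaoui, Lachish and Mande~\cite{ILM26} reached every constant $\delta<1$ with $O(n^{4/3})$ queries. This progression suggests the following question.\vspace{1em}

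\centerline{\textit{Is finding a king really harder than finding an almost-king?}}

\subsection{Rounds and our results}

A \emph{round} is a set of queries that are all chosen before any of them is answered. The algorithms of~\cite{LRT22,ILM26} need only two rounds. They first query a fixed sparse graph, called the template, and then all pairs in a set of $O(n^{2/3})$ vertices. It is shown in~\cite{ILM26} that if the resulting vertex could be made to miss only $O(n^{2/3})$ others, then a third round of $O(n^{4/3})$ queries would reveal a king. Our main result is that no three-round algorithm comes close to this bound.

\begin{theorem}[Main]\label{thm:main}
Every deterministic algorithm that finds a king in three rounds makes $\Omega(n^{11/8})$ queries.
\end{theorem}

\noindent One might try to rescue the approach by repeating its later steps. Call a round \emph{$\gamma$-focused} if some set of at most $n^{1-\gamma}$ vertices contains an endpoint of each of its queries. This set may depend on earlier answers and may change from round to round. The second and third rounds just described are focused, and so is a round that compares a few pivots with all other vertices.

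\begin{theorem}\label{thm:focused}
Fix $\gamma\in(0,1/4]$ and let $1\le r\le\log n$. Every deterministic algorithm that finds a king using one arbitrary round followed by $r$ rounds that are $\gamma$-focused makes
\[
\Omega\bigl(r^{-1/3}\,n^{4/3+\gamma/(12r)}\bigr)
\]
queries. In particular, if it makes $\widetilde O(n^{4/3})$ queries, then $r=\Omega(\log n/\log\log n)$.
\end{theorem}

\noindent To our knowledge, these are the first lower bounds that exceed $n^{4/3}$ by a polynomial factor for algorithms with three or more rounds. We stress that both theorems limit adaptivity. They do not improve the bound of~\cite{SSW03} for fully adaptive algorithms.

The difficulty already appears in the price of accuracy. The constant in~\cite{ILM26} depends on $\eps$ through a regularity lemma. We show that, in two rounds, the true dependence is polynomial.

\begin{theorem}\label{thm:approx}
For $0<\eps\le1/500$, every deterministic algorithm that finds a $(1-\eps)$-king in two rounds makes $\Omega\bigl(n^{4/3}\min\{\eps^{-1/6},n^{1/24}\}\bigr)$ queries. The implied constant is absolute.
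\end{theorem}

\begin{theorem}\label{thm:alg}
For every $\eps\in(0,1)$, a $(1-\eps)$-king can be found deterministically in two rounds, with $O(\eps^{-12}n^{4/3})$ queries and in time $\eps^{-O(1)}n^{4/3}$.
\end{theorem}

\noindent Theorem~\ref{thm:alg} answers the question in~\cite{ILM26} of whether $O_\eps(n^{4/3})$ time is attainable.

\subsection{Overview of our approach}

Suppose that each round has at most $dn$ queries. The adversary gives every vertex one of $k$ \emph{types}, and fixes a tournament $H$ on the types. It wants a map $\pi$ such that each vertex of type $a$ fails to control many vertices of type $\pi(a)$.

\begin{enumerate}
\item \textit{First round: reveal $H$.} Queries between vertices of degree $O(d)$ are answered according to $H$. A vertex of type $b$ thereby gains $O(d/k)$ arcs into each type that $b$ beats.

\item \textit{Second round: hide the conflicts.} If $b$ beats $\pi(a)$, then vertices of type $a$ should lose to vertices of type $b$. If also $a$ beats $\pi(b)$, the two requirements clash, and we call the pair a \emph{conflict}. The two-tournament theorem of Afek, Gafni and Linial~\cite{AGL19} implies that every map $\pi$ has a conflict. We construct a tournament with $k=3q^2$ types and $q$ maps, such that any given pair is a conflict for at most one of the maps. The adversary chooses its map after seeing the second round, so only a $1/q$ fraction of those queries are conflicts. It shares out these wins so that nobody gets more than $O(\sqrt{dn/q})$. This covers too little of a type as long as $d^3\ll qn$.

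\item \textit{Third round: keep one witness.} Each vertex now needs just one vertex that it does not control. We draw these witnesses from a sparse random set, and use a random tournament on that set to keep their requirements compatible.
\end{enumerate}

\noindent Handling arbitrary query graphs also requires $kd^2\ll n$. The two constraints meet at $q\approx n^{1/8}$ and $d\approx n^{3/8}$, which gives the exponent $11/8$. For Theorem~\ref{thm:focused}, the map is indexed by a string of $r$ symbols, and the adversary commits to one symbol per round.

Our algorithm uses a template made of cliques. Inside each clique it selects a short list of vertices, a strict majority of which beat some member of any given dense set. A vertex that beats half of all the selected vertices then cannot miss a large set.

\subsection{Comparison with related work}

The adversary of~\cite{SSW03} lets the vertex with fewer wins so far win each query. Biswas et al.~\cite{BJRS22} showed how to find a king against it with $O(n^{4/3})$ queries, so a different adversary is needed to go further. We keep its principle that heavily queried vertices should lose to lightly queried ones. The new ingredient is the rule for two heavily queried vertices. Treating first and second steps as separate tournaments is a viewpoint we take from~\cite{AGL19,ILM26}.

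Our algorithm keeps the two-round design of~\cite{LRT22,ILM26}, and we borrow the word \emph{court} from the latter. Cliques of size about $n^{1/3}$ already appear in~\cite{BJRS22}. In place of sparse regularity we use a variant of the optimal mixed strategy of a tournament game~\cite{LLL93,FR95}, which we compute by regret matching~\cite{HM00}.

\subsection{Related notions and other models}

Comparison problems in rounds go back to Valiant~\cite{Val75}. Ajtai, Feldman, Hassidim and Nelson~\cite{AFHN15} studied maximum finding when comparisons between values at distance at most $1$ are adversarial. Theorems~\ref{thm:main} and~\ref{thm:focused} also hold for finding the maximum with error $2$ in that model. Indeed, if the output $w$ is not a king, give each vertex its distance from $w$, capped at $3$, as its value. Gopi et al.~\cite{GKK20} proved an $\Omega(n^{4/3})$ bound for two rounds in that model, for any approximation factor, and Trevisan~\cite{Tre23} studied sorting and selection in rounds. With randomness and unrestricted adaptivity, $O(n)$ queries suffice to find a king~\cite{MPSS24}.

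\subsection{Outline}

Section~\ref{s:prelims} fixes notation, and Section~\ref{s:tools} states three structural lemmas. Section~\ref{s:adversary} describes the adversary and proves the lower bounds. Section~\ref{s:algorithm} gives the algorithm. The structural lemmas are proved in Section~\ref{s:proofs}, and Section~\ref{s:conclusion} discusses what is left open.

\section{Preliminaries}\label{s:prelims}

The vertex set is $V$, and $n=|V|$ is sufficiently large throughout. We view round $t$ as an undirected graph $G_t$ on $V$. In the lower bounds we may assume that no pair is queried twice. For an oriented graph $D$, let $N_D^+(X)$ be the set of vertices that receive an arc from $X$. Let $U_D(w)$ be the set of vertices other than $w$ that $w$ does not control in $D$.

\begin{observation}\label{obs:complete}
For every oriented graph $D$ and vertex $w$, some tournament containing $D$ has the property that $w$ controls no vertex of $U_D(w)$.
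\end{observation}
\begin{proof}
Direct all missing arcs at $w$ towards $w$. Direct all missing arcs between $U_D(w)$ and the out-neighbours of $w$ away from $U_D(w)$. Complete the rest arbitrarily.
\end{proof}

\begin{observation}\label{obs:orient}
A graph with $m$ edges has an orientation with all out-degrees at most $\sqrt{2m}$.
\end{observation}
\begin{proof}
Direct each edge away from an endpoint of smaller degree. If a vertex has $j$ out-neighbours, each of them has degree at least $j$, so $j^2\le2m$.
\end{proof}

\noindent For a binomial variable $X$ we use the Chernoff bounds $\Pr[X\le\E X/2]\le e^{-\E X/8}$ and, for $m>\E X$, $\Pr[X\ge m]\le(e\,\E X/m)^m$. Running times refer to a word RAM with $O(\log n)$-bit words and unit-cost queries.

\section{Structural Tools}\label{s:tools}

\subsection{A tournament whose conflicts can be hidden}

\begin{definition}[Threats and settled pairs]
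Let $H$ be a tournament, whose vertices we call \emph{types}, and let $\pi$ map types to types. A type $b$ \emph{threatens} a type $a$ under $\pi$ if $b=\pi(a)$ or $b\to\pi(a)$ in $H$.

Now let $\pi_s$ be such a map for each $s\in\Z_q^r$. A prefix $(s_1,\dots,s_t)$ \emph{settles} a pair of types if the two can be named $a$ and $b$ so that, for every $s$ extending the prefix, $b$ does not threaten $a$ under $\pi_s$. We then say that it is \emph{safe} for $a$ to beat $b$.
\end{definition}

\begin{lemma}[Hidden conflicts]\label{lem:hidden}
For every odd $q\ge1$ and every $r\ge1$, there are a tournament $H$ on $3q^{2r}$ types and maps $\pi_s$, $s\in\Z_q^r$, with the following property. For any two types (equal or not), any $t\le r$ and any $s_1,\dots,s_{t-1}$, there is at most one value of $s_t$ for which $(s_1,\dots,s_t)$ does not settle the pair.
\end{lemma}

\subsection{Blocks and courts}

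The other two lemmas are used only by the algorithm. The first is a standard sampling property of lines.

\begin{lemma}\label{lem:lines}
Let $p$ be prime and $1\le m\le p$. Let $\mathcal B$ be the set of the $mp^2$ lines in $\F_p^3$ with directions $(1,a,a^2)$, $a=0,\dots,m-1$. If $Y\subseteq\F_p^3$ has density $\xi>0$, then at most an $8/(m\xi)$ fraction of the lines in $\mathcal B$ contain fewer than $\xi p/2$ points of $Y$.
\end{lemma}

\noindent We say that a vertex \emph{touches} a set $X$ if it lies in $X$ or beats some vertex of $X$.

\begin{lemma}[Courts]\label{lem:courts}
Let $p$ be prime and let $1/\eta\le p$ be a positive integer. There is $K=O(\eta^{-4})$, depending only on $\eta$, with the following property. Given a tournament on $p$ vertices, one can compute in time $\eta^{-O(1)}p^2$ a list of $K$ vertices, with repetitions allowed, such that every set of at least $\eta p$ vertices is touched by at least $(1/2+\eta/2000)K$ terms of the list.
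\end{lemma}

\noindent We call this list the \emph{court} of the tournament.

\section{Adversary}\label{s:adversary}

\subsection{The first round}\label{s:first}

All three lower bounds begin in the same way. Let $H$ be a tournament from Lemma~\ref{lem:hidden}, with $k$ types. Suppose that $G_1$ has at most $dn$ edges, where
\begin{equation}\label{eq:range}
d\ge k\ln^2n\qquad\text{and}\qquad kd^2\le n.
\end{equation}
A vertex is \emph{light} if its degree in $G_1$ is at most $4d$. At least $n/2$ vertices are light. The adversary gives each vertex $v$ a type $\tau(v)$ so that:
\begin{enumerate}
\item[(F1)] each type has at least $n/(4k)$ light vertices;
\item[(F2)] each light vertex has at most $12d/k$ neighbours of each type in $G_1$.
\end{enumerate}
Independent uniform types satisfy both conditions with high probability. Indeed, (F1) fails for a given type with probability at most $e^{-n/(16k)}$, and (F2) fails for a given vertex and type with probability at most $(e/3)^{12d/k}\le e^{-d/k}$. By~\eqref{eq:range}, a union bound applies.

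A light vertex wins against a vertex that is not light. Two light vertices of different types are compared as in $H$. All other answers are arbitrary. Consequently:
\begin{enumerate}
\item[(F3)] every first-round arc into a light vertex starts at a light vertex;
\item[(F4)] for any map $\pi$ and type $a$, a vertex $u$ has at most $12d/k$ first-round arcs into the light vertices of type $\pi(a)$, and it has none unless $\tau(u)$ threatens $a$ under $\pi$.
\end{enumerate}

\subsection{The second round}

In this subsection and the next, we use Lemma~\ref{lem:hidden} with $r=1$ and an odd $q$ with $3\le q\le n^{1/8}$. We set
\begin{equation}\label{eq:params}
k=3q^2,\qquad d=10^{-3}(qn)^{1/3}.
\end{equation}
Then $kd^2\le3\cdot10^{-6}n$, and~\eqref{eq:range} holds.

\begin{lemma}\label{lem:two}
The adversary can answer two rounds of at most $dn$ queries each so that, for the oriented graph $D$ of answers and some sets $L^*\subseteq L\subseteq V$:
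\begin{enumerate}
\item every vertex of $L$ is in at most $20kd$ queries, and every vertex has at most $20kd$ out-neighbours in $L$;
\item $|L^*|\ge n/16$, and every vertex has at most $36d$ out-neighbours in $L^*$;
\item every vertex $w$ satisfies $|U_D(w)\cap L|\ge n/(16k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Answer the first round as in Section~\ref{s:first}. Given $G_2$, define the \emph{cap} $c_a$ of a type $a$ to be twice the average $G_2$-degree of its light vertices. By (F1),
\begin{equation}\label{eq:caps}
\sum_ac_a\le2\cdot\frac{2dn}{n/(4k)}=16kd.
\end{equation}
Let $L_a$ be the set of light vertices of type $a$ whose $G_2$-degree is at most $c_a$. Markov's inequality and (F1) give $|L_a|\ge n/(8k)$. Let $L$ be the union of all the sets $L_a$, and let $L^*$ be the union of those with $c_a\le32d$. By~\eqref{eq:caps}, at least half of the types contribute to $L^*$, so $|L^*|\ge n/16$.

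By Lemma~\ref{lem:hidden} and averaging, some $s\in\Z_q$ leaves the types of the endpoints unsettled for at most $dn/q$ edges of $G_2$. Fix this $s$, and answer the second round as follows.
\begin{enumerate}
\item[(R1)] A vertex of $L$ wins against a vertex outside $L$.
\item[(R2)] Between two vertices of $L$, the one whose type has the smaller cap wins, with ties broken arbitrarily.
\item[(R3)] Between two vertices outside $L$, a settled edge is oriented in a safe direction. The unsettled edges are oriented by Observation~\ref{obs:orient}, so that each vertex wins at most $\sqrt{2dn/q}$ of them.
\end{enumerate}

\paragraph{Properties 1 and 2.} A vertex of $L$ has degree at most $4d$ in $G_1$ and at most $16kd$ in $G_2$. By (F3), only light vertices have first-round arcs into $L$. By (R1), only vertices of $L$ have second-round arcs into $L$. This proves Property~1. By (R2), a second-round arc into $L^*$ starts at a vertex of $G_2$-degree at most $32d$, which proves Property~2.

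\paragraph{Property 3.} If $w\in L$, then by Properties 1 and 2 all but at most $1+20kd+20kd\cdot36d\le n/32$ vertices of $L^*$ lie in $U_D(w)$. This is enough.

Now let $w\notin L$ and $b=\pi_s(\tau(w))$. We count the paths of length at most two from $w$ into $L_b$. By (R1) and (F4), there are at most $12d/k$ of length one. The paths $w\to u\to x$ are of three kinds.
\begin{itemize}
\item \emph{Both arcs are from the first round.} Then $u$ and $w$ are light by (F3), so there are at most $4d\cdot12d/k$ such paths.
\item \emph{The first arc is from the first round and the second is not.} Then $u\in L$ by (R1), and $w$ is light by (F3). By (F2) and~\eqref{eq:caps}, there are at most $\sum_a(12d/k)c_a\le192d^2$ such paths.
\item \emph{The first arc is from the second round.} Then $u\notin L$ by (R1), and so the second arc is from the first round. By (F4), $\tau(u)$ threatens $\tau(w)$. The direction $w\to u$ is therefore not safe, and the edge is unsettled. There are at most $\sqrt{2dn/q}\cdot12d/k$ such paths.
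\end{itemize}
By~\eqref{eq:params}, the total is at most
\[
252d^2+\frac{12}{k}\sqrt{\frac{2d^3n}{q}}\le\Bigl(756\cdot10^{-6}+12\sqrt{2\cdot10^{-9}}\Bigr)\frac nk<\frac n{16k}.
\]
Since $|L_b|\ge n/(8k)$ and $w\notin L_b$, Property~3 follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $q$ be the largest odd integer not exceeding $\min\{n^{1/8},(48\eps)^{-1/2}\}$. Then $q\ge3$ and $n/(16k)\ge\eps n$. If the algorithm makes at most $dn$ queries, then by Lemma~\ref{lem:two} and Observation~\ref{obs:complete} its output is not a $(1-\eps)$-king of some tournament consistent with the answers. Finally, $dn=10^{-3}q^{1/3}n^{4/3}$ has the claimed order.
\end{proof}

\subsection{The third round}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the largest odd integer not exceeding $n^{1/8}$, so that $dn=\Omega(n^{11/8})$. Suppose that the algorithm makes at most $dn$ queries. Answer its first two rounds by Lemma~\ref{lem:two}. We call the arcs of $D$ \emph{old}, and the answers to $G_3$ \emph{new}. We will choose the new arcs so that every vertex $w$ has a \emph{witness} $x_w\ne w$ that it does not control. The theorem then follows from Observation~\ref{obs:complete}.

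\paragraph{Candidate witnesses.} Let $L'$ be the set of vertices of $L$ whose $G_3$-degree is at most $64kd$. Then $|L\setminus L'|\le n/(32k)$. For each $w$ we define a set $X_w\subseteq U_D(w)\cap L'$ of size at least $n/(32k)$.

If $w\notin L'$, let $X_w=U_D(w)\cap L'$, which is large enough by Property~3. If $w\in L'$, let $N(w)$ be the set of its neighbours in $G_1\cup G_2\cup G_3$. By Property~1, $|N(w)|\le84kd$. Let
\[
X_w=(L^*\cap L')\setminus\bigl(\{w\}\cup N(w)\cup N_D^+(N(w))\bigr).
\]
By Property~2, $|X_w|\ge n/16-n/(32k)-3200kd^2\ge n/(32k)$.

\paragraph{A sparse set of witnesses.} Include each vertex of $L'$ in a set $S$ independently with probability $2^{15}k\ln n/n$. For each vertex $u$, let $O(u)$ be the set of those $x\in S$ for which either $u\to x$ is old, or $u\in L'$ and $ux\in G_3$. By Property~1, at most $84kd$ vertices can qualify. Hence
\[
\E|O(u)|=O(k^2d\log n/n)=O(n^{-1/8}\log n),
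\]
and $|O(u)|\ge9$ has probability $o(1/n)$. Also $\E|X_w\cap S|\ge1024\ln n$. We can therefore fix $S$ so that $|O(w)|\le8$ and $|X_w\cap S|\ge512\ln n$ for every $w$.

Next, let $R$ be a uniformly random auxiliary tournament on $S$. For each $w$ we look for $x_w\in X_w\cap S$ such that:
\begin{enumerate}
\item[(W1)] $x_w\notin O(w)$, and $x_w\notin O(y)$ for all $y\in O(w)$;
\item[(W2)] $x_w$ beats every vertex of $O(w)$ in $R$.
\end{enumerate}
Condition (W1) excludes at most $72$ vertices. The remaining ones satisfy (W2) independently, each with probability at least $2^{-8}$. So a given $w$ has no witness with probability at most $(1-2^{-8})^{512\ln n-72}=O(n^{-2})$. Fix $R$ and witnesses that work for all $w$.

\paragraph{The answers.} A vertex of $S$ wins against a vertex outside $S$, and edges inside $S$ are oriented arbitrarily. It follows that
\begin{equation}\label{eq:O}
\text{every arc $u\to x$ with $x\in S$, old or new, has $x\in O(u)$.}
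\end{equation}
Consider an edge $uw$ of $G_3$ with both ends outside $S$. We cannot have both $x_w\in O(u)$ and $x_u\in O(w)$, since by (W2) each of $x_u,x_w$ would beat the other in $R$. Name the ends so that $x_w\notin O(u)$, and answer $w\to u$.

\paragraph{No vertex controls its witness.} By~\eqref{eq:O} and (W1), there is no arc $w\to x_w$. Suppose that $w\to u\to x_w$ is a path, so that $x_w\in O(u)$. If $u\in S$, then $u\in O(w)$ by~\eqref{eq:O}, contradicting (W1). Thus $u\notin S$, and the arc $u\to x_w$ is old. Since $x_w\in U_D(w)$, the arc $w\to u$ must be new. If $w\in S$, then $w\in L'$ and $u\in N(w)$, contradicting $x_w\in X_w$. If $w\notin S$, then our rule for new arcs gives $x_w\notin O(u)$, again a contradiction.
\end{proof}

\subsection{Many focused rounds}

\begin{proof}[Proof of Theorem~\ref{thm:focused}]
Let $q\ge1$ be the largest odd integer not exceeding $n^{\gamma/(4r)}$, and apply Lemma~\ref{lem:hidden} with $q$ and $r$. Set
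\[
k=3q^{2r}\le3n^{\gamma/2},\qquad d=10^{-3}(qn/r)^{1/3},\qquad\Delta=\frac n{400d}.
\]
Then $kd^2=O(n^{5/6})$, and~\eqref{eq:range} holds. The quantity $dn$ has the claimed order, so suppose that the algorithm makes at most $dn$ queries in total. Answer the first round as in Section~\ref{s:first}.

Suppose that the $t$-th focused round has $m_t$ queries. Before answering it, the adversary marks as \emph{busy} a set of at most $n^{1-\gamma}$ vertices that meets all these queries. It also marks every vertex that appears in more than $\Delta$ queries of the first $t$ focused rounds. Marks are permanent. It then chooses $s_t$ so that $(s_1,\dots,s_t)$ leaves at most $m_t/q$ of the current queries unsettled, which is possible by Lemma~\ref{lem:hidden}.

A vertex that is not busy wins against a busy one. Between two busy vertices, a settled edge is oriented in a safe direction, and the unsettled edges are oriented by Observation~\ref{obs:orient}. Over all rounds, a vertex wins at most
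\[
\sum_t\sqrt{2m_t/q}\le\sqrt{2rdn/q}
\]
of these unsettled edges.

At the end, $s=(s_1,\dots,s_r)$ is determined, and at most $rn^{1-\gamma}+800d^2=o(n/k)$ vertices are busy. Fix any vertex $w$. Let $X$ be the set of light vertices of type $\pi_s(\tau(w))$ that are not busy. By (F1), $|X|\ge n/(8k)$. The vertices of $X$ win all their queries in focused rounds, so every arc into $X$ is from the first round.

Consider an out-neighbour $u$ of $w$ that has an arc into $X$. By (F3) and (F4), $u$ is light and $\tau(u)$ threatens $\tau(w)$. So the arc $w\to u$ arose in one of three ways:
\begin{itemize}
\item in the first round, which accounts for at most $4d$ vertices $u$, since $w$ is then light;
\item in a focused round in which $w$ was not yet busy, which accounts for at most $\Delta$;
\item as an unsettled edge between busy vertices.
\end{itemize}
By (F4), the number of vertices of $X$ that $w$ controls is at most
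\[
\frac{12d}k\Bigl(1+4d+\Delta+\sqrt{2rdn/q}\Bigr)\le\Bigl(o(1)+0.03+12\sqrt{2\cdot10^{-9}}\Bigr)\frac nk<\frac n{16k}.
\]
Hence $w$ misses a vertex of $X\setminus\{w\}$, and Observation~\ref{obs:complete} completes the proof.
\end{proof}

\section{Algorithm}\label{s:algorithm}

Let $p$ be the least prime with $p^3\ge n$, so that $p=O(n^{1/3})$. Fix any surjection $\psi\colon\F_p^3\to V$. Let $\eta$ be the largest reciprocal of an integer with $2\eta p^3\le\eps(n-1)$, and let $m=8000/\eta^2$. Note that $\eta=\Theta(\eps)$. If $m>p$, then $n^2=O(\eps^{-4}n^{4/3})$, and we query all pairs and return a vertex of maximum out-degree, which is a king. Otherwise, let $\mathcal B$ be the set of lines from Lemma~\ref{lem:lines}.

\begin{enumerate}
\item For each line $B\in\mathcal B$, query all pairs in $\psi(B)$. This defines a tournament on the $p$ points of $B$, where points with the same image are compared arbitrarily. Compute its court by Lemma~\ref{lem:courts}.
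\item Let $A$ be the list of the images under $\psi$ of all terms of all the courts. Query all pairs of vertices that occur in $A$.
\end{enumerate}

\noindent Output a vertex $w$ of $A$ that maximises the number of terms of $A$ that equal $w$ or are beaten by $w$. Of any two terms, at least one counts for the other, so this number is at least $|A|/2$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $X$ be the set of vertices other than $w$ that $w$ does not control, and suppose that $|X|>\eps(n-1)$. Then $Y=\psi^{-1}(X)$ has density at least $2\eta$. By Lemma~\ref{lem:lines}, all but an $\eta/2000$ fraction of the lines contain at least $\eta p$ points of $Y$. If a point touches $Y\cap B$ in the tournament on $B$, then its image touches $X$. By Lemma~\ref{lem:courts}, the fraction of terms of $A$ that touch $X$ is at least
\[
(1-\eta/2000)(1/2+\eta/2000)>1/2.
\]
Some such term equals $w$ or is beaten by $w$. This contradicts the definition of $X$.

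The first round makes at most $mp^4=O(\eps^{-2}n^{4/3})$ queries. The second makes at most $|A|^2=(mp^2K)^2=O(\eps^{-12}n^{4/3})$. Computing the courts takes time $mp^2\cdot\eta^{-O(1)}p^2$, and choosing $w$ takes time $O(|A|^2)$.
\end{proof}

\section{Proofs of the Structural Tools}\label{s:proofs}

\subsection{Proof of Lemma~\ref{lem:hidden}: hidden conflicts}

The tournament is a directed triangle in which the arcs between any two parts, and inside each part, are decided by comparing labels. The map moves each type to the next part and shifts two of its labels by a secret offset.

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
Let $Z=\Z_q^r$. Call an element of $Z$ \emph{positive} if its first non-zero coordinate lies in $\{1,\dots,(q-1)/2\}$. Since $q$ is odd, exactly one of $v$ and $-v$ is positive for each $v\ne0$.

A type is a pair $(i,y)$, where $i\in\Z_3$ and $y\colon\Z_3\to Z$ satisfies $y(0)+y(1)+y(2)=0$. There are $3q^{2r}$ types. For $a=(i,y)$ and $b=(j,z)$, let
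\[
F(a,b)=y(j)-z(i),
\]
so that $F(b,a)=-F(a,b)$. Put $a\to b$ in $H$ if $F(a,b)$ is positive, or if $F(a,b)=0$ and $i=j+1$. The remaining pairs have $F(a,b)=0$ and $i=j$, and we orient them arbitrarily.

Define $\chi$ on $\Z_3$ by $\chi(0)=0$, $\chi(1)=1$ and $\chi(2)=-1$. For $s\in Z$, let
\[
\pi_s(i,y)=(i+1,y'),\qquad\text{where}\quad y'(j)=y(j+1)+\chi(i-j)\,s.
\]
The values of $y'$ sum to zero, so this is a type. Since $\chi$ is odd,
\begin{equation}\label{eq:twist}
F(\pi_s(a),b)=y(j+1)-z(i+1)+\chi(i-j)\,s=-F(\pi_s(b),a).
\end{equation}
Write $v$ for this common value. If $v$ is positive, then $\pi_s(a)\to b$, so $b$ does not threaten $a$. If $-v$ is positive, then $a$ does not threaten $b$.

Suppose that $i=j$. Then $v$ does not depend on $s$. If $v\ne0$, every prefix settles the pair. If $v=0$, then $\pi_s(a)$ lies in part $j+1$, so the tie is broken as $\pi_s(a)\to b$. Again every prefix settles the pair.

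Suppose that $i\ne j$. By~\eqref{eq:twist}, the $t$-th coordinate of $v$ is a constant plus or minus $s_t$, so it vanishes for just one value of $s_t$. For any other value, the first non-zero coordinate of $v$ is among the first $t$ and is determined by $(s_1,\dots,s_t)$. This prefix therefore settles the pair.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lines}: lines sample well}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Averaging the indicator of $Y$ along lines in one direction keeps exactly the Fourier coefficients whose frequencies are orthogonal to that direction. A non-zero frequency is orthogonal to $(1,a,a^2)$ for at most two values of $a$. By Parseval's identity, the density of $Y$ on a random line of $\mathcal B$ has mean $\xi$ and variance at most $2\xi/m$. Now apply Chebyshev's inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:courts}: courts}

We use a standard fact about expanders~\cite[Sections~2.2 and~2.4]{HLW06}. For every prime $p$ and $\lambda\in(0,1/2)$, one can construct in time $\lambda^{-O(1)}p^2$ a regular multigraph on $p$ vertices, of degree $\lambda^{-O(1)}$, with the following property. For every vertex set of density $\xi$, the fraction of ordered edges with both ends in the set is within $\lambda\xi$ of $\xi^2$. (Join $x\in\F_p$ to $x\pm1$ and $x^{-1}$, add loops, take a power, and apply the expander mixing lemma.)

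The proof first finds a distribution under which two random vertices of any dense set are unlikely both to beat the sampled vertex. It then replaces this distribution by a short list.

\begin{proof}[Proof of Lemma~\ref{lem:courts}]
Let $\beta=\eta/66$. Let $M(u,x)$ be $1$ if $u\to x$, $1/2$ if $u=x$, and $0$ otherwise. For a distribution $\mu$ on the vertices, write
\[
M(\mu,x)=\sum_u\mu(u)M(u,x),\qquad\phi_\mu(x)=\min\{1,p\mu(x)\}.
\]
Then $\sum_x\mu(x)M(\mu,x)=1/2$. Also $\sum_x\mu(x)\phi_\mu(x)\ge1/4$, because the vertices with $\mu(x)<1/(2p)$ have total mass at most $1/2$. Let $\ell_\mu(x)$ be
\[
1/2+\beta/4-M(\mu,x)-\beta\phi_\mu(x),
\]
rounded down to a multiple of $\beta/32$. Then $|\ell_\mu(x)|\le1$ and $\sum_x\mu(x)\ell_\mu(x)\le0$.

\paragraph{Step 1: a distribution.} Let $N=1024/(\beta^2\eta)$ and $R_0=0$. For $t=1,\dots,N$, let $\mu_t$ be proportional to the positive part $R_{t-1}^+$, or uniform if this is zero, and set $R_t=R_{t-1}+\ell_{\mu_t}$. Then
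\[
\|R_t^+\|_2^2\le\|R_{t-1}^++\ell_{\mu_t}\|_2^2\le\|R_{t-1}^+\|_2^2+p,
\]
so $\|R_N^+\|_2^2\le Np$. Let $\mu$ be the average of $\mu_1,\dots,\mu_N$.

Fix a set $X$ with $|X|\ge\eta p$. Let $a(u)$ be the average of $M(u,x)$ over $x\in X$, and let $\bar\phi$ be the average of $\phi_\mu$ over $X$. By Cauchy--Schwarz, the average of $R_N/N$ over $X$ is at most $1/\sqrt{N\eta}=\beta/32$. Since $\phi_\mu$ is concave in $\mu$, and rounding loses at most $\beta/32$, we obtain
\begin{equation}\label{eq:linear}
\E_{u\sim\mu}\,a(u)\ge1/2+3\beta/16-\beta\bar\phi.
\end{equation}
The sum of $M$ over the ordered pairs of any $y$ vertices is $y^2/2$. Hence at most $|X|/32$ vertices of $X$ have $a(u)\le1/64$, and likewise at most $|X|/32$ have $a(u)\ge63/64$. All other vertices of $X$ satisfy $a(u)(1-a(u))\ge1/66$. As $\mu(u)\ge\phi_\mu(u)/p$,
\begin{equation}\label{eq:split}
\E_{u\sim\mu}\,a(u)(1-a(u))\ge\beta(\bar\phi-1/16).
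\end{equation}
(This is trivial if $\bar\phi<1/16$.) Adding~\eqref{eq:linear} and~\eqref{eq:split}, and using $(1-a)^2=1-a-a(1-a)$, gives
\begin{equation}\label{eq:square}
\E_{u\sim\mu}(1-a(u))^2\le1/2-\beta/8.
\end{equation}

\paragraph{Step 2: a short list.} Take an expander on the $p$ vertices with $\lambda=\beta\eta/64$, and let $K=2048/(\beta\eta)^2$. For an ordered edge $e=(x,y)$, let $f_u(e)=1$ if both $x$ and $y$ beat $u$, and $f_u(e)=0$ otherwise. Let $\bar f=\E_{u\sim\mu}f_u$. From now on, norms are $L^2$ norms with respect to a uniformly random ordered edge.

Choose $u_1,\dots,u_K$ in turn, with $u_i$ minimising $\|\sum_{j\le i}(f_{u_j}-\bar f)\|^2$. Drawing $u_i$ from $\mu$ would increase this quantity by at most $1$ in expectation. So $\hat f=\frac1K\sum_if_{u_i}$ satisfies $\|\hat f-\bar f\|\le1/\sqrt K$.

Let $X$ have density $\xi\ge\eta$, and suppose that a fraction $\sigma$ of the terms $u_i$ do not touch $X$. Then $\hat f(e)\ge\sigma$ for every edge $e$ inside $X$. The fraction of edges inside $X$ lies between $\xi^2-\lambda\xi$ and $2\xi^2$. For each $u$, the vertices of $X$ that beat $u$ have density at most $(1-a(u))\xi$. By expansion,~\eqref{eq:square} and Cauchy--Schwarz,
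\[
\sigma(\xi^2-\lambda\xi)\le(1/2-\beta/8)\xi^2+\lambda\xi+\xi\sqrt{2/K}.
\]
Therefore $\sigma\le1/2-\beta/8+2\lambda/\eta+\sqrt{2/K}/\eta=1/2-\beta/16\le1/2-\eta/2000$, as required.

Each of the $N+K$ iterations takes $\eta^{-O(1)}p^2$ arithmetic operations. Because of the rounding in Step~1, all numbers are rationals of $\eta^{-O(1)}\log p$ bits, so the arithmetic can be carried out exactly within the stated time.
\end{proof}

\section{Concluding Remarks}\label{s:conclusion}

Every constant fraction of a tournament can be controlled after two rounds and $O(n^{4/3})$ time, whereas controlling all of it in three rounds costs $\Omega(n^{11/8})$ queries. In particular, the route proposed in~\cite{ILM26} cannot be completed. By Theorem~\ref{thm:approx}, two rounds cannot leave as few as $n^{3/4}$ vertices uncertified with $o(n^{11/8})$ queries. By Theorem~\ref{thm:focused}, no constant number of further focused rounds brings the cost down to $n^{4/3+o(1)}$.

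\subsection*{What remains open}

We have not settled the fully adaptive problem, and our adversary does not seem able to. It gives up one symbol of $s$ in each round, and once $s$ is known the algorithm can aim all its queries at a conflict. We also do not know whether four unrestricted rounds require $n^{4/3+\Omega(1)}$ queries. Any algorithm with $n^{4/3+o(1)}$ queries must use at least four rounds. It must also either use an unbounded number of rounds or make adaptive queries that are spread over $n^{1-o(1)}$ vertices.

Finally, the exponent of $1/\eps$ in the two-round complexity lies between $1/6$ and $12$. We made no attempt to optimise the upper bound. A tournament on $k$ types in which each pair is a conflict with probability polynomially below $k^{-1/2}$ would improve both Theorem~\ref{thm:main} and Theorem~\ref{thm:approx}.

\end{document}
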